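\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\G{\mathsf{G}}
\def\SO{\mathsf{SO}}
\def\OO{\mathsf{O}}
\def\T{\mathsf{T}}
\def\td{\tilde d}
\def\eps{\varepsilon}
\def\der{\,\mathrm{d}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\fg{\mathfrak{g}}
\def\ii{\mathbf{i}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
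\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Sharp Bias of Misspecified Maximum Likelihood\\ in Non-Uniform Group Orbit Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In projected group orbit recovery, the likelihood is usually formed with the Haar measure $\Lambda_0$, although the latent group elements follow some other law $\Lambda_*$. We determine the order of the resulting bias at every noise level $\sigma$. For a generic signal in bandlimited cryo-electron microscopy (cryo-EM) or projected multi-reference alignment, and under a mild support condition on $\Lambda_*$, every maximizer of the population likelihood is within $C\min(\sigma^2,1)\,W(\Lambda_*,\Lambda_0)$ of the true orbit, up to reflection. Here $W$ is the Wasserstein distance. A matching lower bound holds simultaneously for all $\sigma>0$, and we compute the leading term as $\sigma\to0$. The previous bound for cryo-EM, due to Xu, Zhang and Singer, was $\sigma^{2/5-o(1)}$ for a one-sided distance between projected orbits at low noise. When $\sigma$ is bounded below, our upper bound holds for every compact connected group, every linear operator $P$ and every $\Lambda_*$. We also show that the Haar likelihood is unbiased for all signals and all $\Lambda_*$ exactly when $P^\T P$ commutes with the group.
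\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G\subset\OO(d)$ be a known compact group and let $P\in\R^{\td\times d}$ be a known matrix. In the \emph{generalized group orbit recovery} model, a signal $\theta_*\in\R^d$ is to be estimated from independent samples
\begin{equation}\label{eq:model}
Y_i=Pg_i\theta_*+\sigma\eps_i,\qquad g_i\sim\Lambda_*,\quad \eps_i\sim\mathrm N(0,\Id_{\td}).
\end{equation}
Neither the elements $g_i\in\G$ nor their law $\Lambda_*$ is known. The leading example is single-particle cryo-EM, where $\G\cong\SO(3)$ and $P$ is a tomographic projection. Likelihood methods for cryo-EM \cite{sigworth,scheres} commonly integrate out $g_i$ against the Haar measure $\Lambda_0$. Real specimens have preferred orientations \cite{tan}, so this likelihood is misspecified.

Xu, Zhang and Singer \cite{xzs} began the analysis of the maximum likelihood estimator (MLE) under this misspecification. They proved that it has no asymptotic bias when $P=\Id$. For general $P$, they showed that a bias occurs if a certain integral, checked numerically in examples, is nonzero. Their main quantitative result \cite[Theorem 3.9]{xzs} assumes that $\Lambda_*$ has a density bounded above and below. It states that the population MLE $\hat\theta$ satisfies
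\begin{equation}\label{eq:old}
\sup_{g\in\G}\ \inf_{h\in\G}\|Pg\theta_*-Ph\hat\theta\|\lesssim\sigma^{a}\quad\text{as }\sigma\to0,\qquad\text{for every }a<\frac{2}{\dim\G+2}.
\end{equation}
The threshold is $2/5$ for cryo-EM and $2/3$ for projected multi-reference alignment (MRA). This bound does not control $\hat\theta$ itself. Two-sided convergence of the projected orbits is obtained in \cite[Theorem 3.17]{xzs}, without a rate, under the assumption that $\hat\theta$ has a generic limit. That paper ends by asking how the bias depends on the discrepancy between $\Lambda_*$ and $\Lambda_0$ across noise regimes.

We answer this question for generic signals. Our contributions are the following.

\begin{enumerate}
\item \emph{A Sharp Bias Law at All Noise Levels.} In cryo-EM and projected MRA, the distance from $\hat\theta$ to the true orbit, up to reflection, is at most
\[
C\min(\sigma^2,1)\,W(\Lambda_*,\Lambda_0)\qquad\text{for all }\sigma>0.
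\]
One family of smooth densities attains this order for all $\sigma$ at once (Theorem~\ref{thm:main}). In particular, the optimal exponent in \eqref{eq:old} is $2$ in both models.

\item \emph{A Dichotomy for General Models.} For any connected $\G$, any $P$, any $\Lambda_*$ and $\sigma$ bounded below, the bias is at most $CW(\Lambda_*,\Lambda_0)$ (Theorem~\ref{thm:high}). If $P^\T P$ commutes with $\G$, the bias is zero. Otherwise this bound is attained at all large noise levels (Theorem~\ref{thm:dichotomy}). No numerical verification is involved.

\item \emph{The Leading Term at Low Noise.} If the projected orbit is embedded and rigid, the bias equals $\sigma^2$ times an explicit vector, up to an error $O(\sigma^4)$ (Theorem~\ref{thm:low}). We prove that these properties are generic in the two models above. Without geometric assumptions the bias need not even tend to zero (Example~\ref{ex:sphere}).
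\end{enumerate}

\subsection{Related Literature}

\paragraph*{Group Orbit Recovery} At high noise, the likelihood is governed by the moments of the mixing measure. This was developed for divergences in \cite{bnr} and for likelihood landscapes in \cite{fan23,fan24,kb}. Our lower bound on a divergence by a moment difference is the Hermite polynomial argument used in \cite{bnr}, and the reduction to finitely many moments is as in \cite{bbk}. Generic identifiability from three moments under \emph{uniform} group elements has recently been proved for a shell model of cryo-EM \cite{provable} and for a discrete projected MRA model \cite{pmra}; see also \cite{ww}. Identifiability from the law of noiseless projections is studied in \cite{panaretos}. At low noise we need identifiability from the \emph{set} of noiseless projections, together with an infinitesimal version, and we prove both directly.

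\paragraph*{Misspecification} A misspecified MLE estimates a Kullback--Leibler projection \cite{white}. For Gaussian mixtures, the effect of a wrong number of components or wrong weights is examined in \cite{dwivedi}, and that of a wrong variance in \cite{serov}. The closest precedent for our low-noise expansion is in panel data. Arellano and Bonhomme \cite{ab} use Laplace's method to compute the first-order bias caused by a wrong prior on incidental parameters, and their inverse panel length plays the role of our $\sigma^2$. The local calculation in Lemma~\ref{lem:laplace} is a geometric counterpart of theirs. To apply it, we must first locate the global maximizers in an unbounded parameter space. That step uses a rescaling in the manner of Zalcman \cite{zalcman}, and is related to Jelonek's theorem that the non-properness set of a real polynomial map is covered by polynomial curves \cite{jelonek}.

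\subsection{Organization}
Section~\ref{sec:setup} defines the bias, the two examples and the geometric conditions. Section~\ref{sec:theory} states the results, and Section~\ref{sec:discussion} describes what remains open. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor and the operator norm of a matrix. The density of $\mathrm N(0,\sigma^2\Id_{\td})$ is $\varphi_\sigma$, and $\eps$ is a standard Gaussian vector. The symbol $W$ denotes the $1$-Wasserstein distance, on $\R^{\td}$ or on $\G$, for the metric given by $\|\cdot\|$. For a signal $\theta$ we put $\bar\theta=\int g\theta\der\Lambda_0(g)$. A property is \emph{generic} if it holds outside a proper algebraic subset of $\R^d$. Constants $c,C>0$ may depend on $\G,P,\theta_*$ and the objects fixed in a statement, but never on $\sigma$ or $\Lambda_*$.

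\section{Model Setup and Preliminaries}\label{sec:setup}

Throughout, $\G$ is connected, with Lie algebra $\fg$ and dimension $\gamma\ge1$. We assume that $Pgv=0$ for all $g\in\G$ only when $v=0$. Signals violating this form an invariant subspace that has no effect on the data and can be discarded.

\subsection{Likelihood and Bias}
Put $M_\theta(g)=Pg\theta$. The \emph{projected orbit} is $\cM_\theta=M_\theta(\G)$, and we abbreviate $\cM_*=\cM_{\theta_*}$. Let $\mu_\theta$ be the law of $Pg\theta$ for $g\sim\Lambda_0$, and let $\nu$ be the law of $Pg\theta_*$ for $g\sim\Lambda_*$. Write $p_\mu=\mu*\varphi_\sigma$ and $p_\theta=p_{\mu_\theta}$. The misspecified negative population log-likelihood is
\[
\ell(\theta)=-\int p_\nu(y)\log p_\theta(y)\der y .
\]
As in \cite{xzs}, an \emph{MLE} $\hat\theta$ is a global minimizer of $\ell$ over $\R^d$. One always exists (Lemma~\ref{lem:exist}).

The function $\ell$ depends on $\theta$ only through $\mu_\theta$. We therefore measure bias and misspecification by
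\[
\delta(\theta)=\dist(\theta,[\theta_*]),\quad\text{where }[\theta_*]=\{\theta:\mu_\theta=\mu_{\theta_*}\},
\qquad\text{and}\qquad w_*=W(\Lambda_*,\Lambda_0).
\]
The set $[\theta_*]$ is compact, because $\int\|Pg\theta\|^2\der\Lambda_0$ is a positive definite quadratic form in $\theta$. The Hausdorff distance between $\cM_\theta$ and $\cM_*$ is at most $\|P\|\delta(\theta)$. Also $w_*\le 2\,\mathrm{TV}(\Lambda_*,\Lambda_0)\le\sqrt{2\KL(\Lambda_*\|\Lambda_0)}$, so upper bounds in terms of $w_*$ imply bounds in terms of these divergences.

\subsection{Motivating Examples}\label{sec:examples}
We use the two projected models of \cite{xzs,fan24}, after orthogonal changes of coordinates.

\subsubsection{Projected MRA}
Here $\G\cong\R/2\pi\mathbb Z$. Up to a constant factor, the signal consists of numbers $a_0$ and $(a_l,b_l)_{1\le l\le L}$, and
\[
M_\theta(s)=\big(a_0,\ (a_l\cos ls+b_l\sin ls)_{1\le l\le L}\big).
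\]
Shifts of $s$ and the reflection $s\mapsto-s$ define an action of $\OO(2)$ that preserves $\mu_\theta$.

\subsubsection{Cryo-EM}
Fix an angular bandlimit $L$ and radial bandlimits $S_0,\dots,S_L\ge1$, and let $S=\max_lS_l$. Expanding the Fourier transform of the volume in the radial basis gives complex functions on the sphere $\mathbb S^2$, each with even real part and odd imaginary part. Replace each function by the sum of its real and imaginary parts. This commutes with rotations and preserves $L^2$ norms on the sphere and on every great circle.

The signal then becomes a map $f=(f_1,\dots,f_S):\mathbb S^2\to\R^S$, where $f_s$ is a combination of real spherical harmonics of the degrees $l\le L$ with $S_l\ge s$. Identify $\SO(3)$ with the set of orthonormal pairs $(a,b)$ in $\R^3$. By the Fourier slice theorem,
\begin{equation}\label{eq:slice}
M_f(a,b)=\big(t\mapsto f(a\cos t+b\sin t)\big).
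\end{equation}
The observation space consists of the $\R^S$-valued trigonometric polynomials of degree at most $L$, with the $L^2$ norm. The action $f\mapsto f\circ Q$ of $\OO(3)$ preserves $\mu_f$.

\subsection{Identifiability}
Let $\mathsf H\supset\G$ be the compact group of all $Q\in\OO(d)$ such that $\mu_{Q\theta}=\mu_\theta$ for every $\theta$.

\begin{definition}\label{def:regular}
The signal $\theta_*$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $M_{\theta_*}$ is an embedding, that is, an injective immersion.
\item[(R2)] If $Pgv$ is tangent to $\cM_*$ at $Pg\theta_*$ for every $g$, then $v\in\fg\theta_*$.
\item[(R3)] If $\cM_\theta$ is a subset of $\cM_*$ with nonempty relative interior, then $\theta\in\mathsf H\theta_*$.
\end{itemize}
\end{definition}

For a regular signal, (R3) gives $[\theta_*]=\mathsf H\theta_*$. At low noise we also need a condition on $\Lambda_*$, since a point mass reveals only one projection. A subset of $\G$ is \emph{Zariski dense} if every polynomial in the matrix entries that vanishes on it vanishes on $\G$.

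\begin{definition}
A set $\cK$ of probability measures on $\G$ is \emph{admissible} if it is weakly compact and each member has Zariski dense support. We write $\cK_\eta$ for the set of probability measures within $W$-distance $\eta$ of $\cK$.
\end{definition}

For each $\kappa\in(0,1]$, the set $\{\Lambda:\Lambda\ge\kappa\Lambda_0\}$ is admissible. These sets cover all the measures allowed in \eqref{eq:old}. Any single measure with a nonzero absolutely continuous part also forms an admissible set, however small its support.

\section{Theory}\label{sec:theory}

\subsection{The Sharp Bias Law}
Given a probability measure $\Lambda_1$ on $\G$, write $\Lambda_t=(1-t)\Lambda_0+t\Lambda_1$ for $t\in[0,1]$. Then $W(\Lambda_t,\Lambda_0)=tW(\Lambda_1,\Lambda_0)$.

\begin{theorem}\label{thm:main}
Consider cryo-EM with $L\ge2$ and $L\min_lS_l\ge4$, or projected MRA with $L\ge3$. Let $\theta_*$ be generic. Then $[\theta_*]$ is the orbit of $\theta_*$ under $\OO(3)$ or $\OO(2)$, respectively, and the following hold.
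\begin{itemize}
\item[(a)] For every admissible $\cK$ there are $C,\eta>0$ such that, for all $\sigma>0$ and all $\Lambda_*\in\cK_\eta$, every MLE satisfies
\[
\delta(\hat\theta)\le C\min(\sigma^2,1)\,W(\Lambda_*,\Lambda_0).
\]
\item[(b)] There are $c>0$ and a measure $\Lambda_1\ne\Lambda_0$ with a smooth positive density such that, for all $\sigma>0$, all $t\in[0,1]$ and $\Lambda_*=\Lambda_t$, every MLE satisfies
\[
\delta(\hat\theta)\ge c\min(\sigma^2,1)\,W(\Lambda_*,\Lambda_0).
\]
In cryo-EM, this density is bandlimited and depends only on the viewing direction.
\end{itemize}
\end{theorem}

\begin{remark}
For cryo-EM with $L\ge4$, the radial bandlimits are arbitrary. Taking $\cK=\{\Lambda_0\}$ gives a statement with no support condition: for all small $w$ and all $\sigma>0$, the largest bias among measures with $W(\Lambda_*,\Lambda_0)\le w$ is of exact order $w\min(\sigma^2,1)$.
\end{remark}

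Part (a) combines Theorems~\ref{thm:high} and~\ref{thm:low} below, which concern general models.

\subsection{Moderate and High Noise}\label{sec:high}

\begin{theorem}\label{thm:high}
Let $\G$ and $P$ be arbitrary and let $\theta_*$ be generic. For every $\sigma_0>0$ there is $C$ such that, for all $\sigma\ge\sigma_0$ and all probability measures $\Lambda_*$, every MLE satisfies $\delta(\hat\theta)\le Cw_*$.
\end{theorem}

The content of the theorem is its uniformity in $\sigma$. As $\sigma\to\infty$, the Fisher information has eigenvalues of different orders $\sigma^{-2k}$ \cite{fan24}, and the misspecification can change $\ell$ at order $\sigma^{-2}$. A direct perturbation bound would therefore grow with $\sigma$. We instead compare $\hat\theta$ with signals that share its first $k-1$ moments. In such a comparison the misspecification enters only at order $\sigma^{-2k}$.

\begin{theorem}\label{thm:dichotomy}
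Let $\G$ and $P$ be arbitrary.
\begin{itemize}
\item[(a)] If $P^\T P$ commutes with $\G$, then for all $\theta_*$, $\Lambda_*$ and $\sigma$, the set of MLEs is the orbit $\G\theta_*$.
\item[(b)] Otherwise, for generic $\theta_*$ there are $c,\sigma_1>0$ and a measure $\Lambda_1$ with a smooth positive density such that every MLE satisfies $\delta(\hat\theta)\ge ct$ whenever $\Lambda_*=\Lambda_t$, $t\in[0,1]$ and $\sigma\ge\sigma_1$.
\end{itemize}
\end{theorem}

Part (a) follows quickly from \cite[Theorem 3.1]{xzs}. Part (b) is the converse of that theorem.

\subsection{Low Noise}\label{sec:low}
Assume (R1), and let $\Pi_g^\perp$ be the orthogonal projection onto the normal space of $\cM_*$ at $Pg\theta_*$. Each $v\in\R^d$ determines a vector field $X_v$ on $\G$ through
\[
Pgv=\mathrm dM_{\theta_*}\big(X_v(g)\big)+\Pi_g^\perp Pgv .
\]
Divergence is taken with respect to the Haar measure, so that $\int Xq\der\Lambda_0=-\int q\dv X\der\Lambda_0$. On $\cE=(\fg\theta_*)^\perp$, define a symmetric operator $A_\Lambda$ and a vector $b_\Lambda$ by
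\[
\langle v,A_\Lambda v\rangle=\int\|\Pi_g^\perp Pgv\|^2\der\Lambda(g),\qquad
\langle b_\Lambda,v\rangle=\int\dv X_v\der\Lambda .
\]

\begin{theorem}\label{thm:low}
Let $\theta_*$ be regular and let $\cK$ be admissible. There are $C,\eta,\sigma_0>0$ such that the following holds for $\sigma\le\sigma_0$ and $\Lambda_*\in\cK_\eta$. The operator $A_{\Lambda_*}$ is invertible, and the MLEs form a single $\mathsf H$-orbit. Its point $\hat\theta$ nearest to $\theta_*$ satisfies
\[
\|\hat\theta-\theta_*\|\le C\sigma^2w_*,\qquad
\big\|\hat\theta-\theta_*+\sigma^2A_{\Lambda_*}^{-1}b_{\Lambda_*}\big\|\le C\sigma^4w_* .
\]
Moreover, $\sup_g\dist(Pg\theta_*,\cM_{\hat\theta})\ge\delta(\hat\theta)/C$.
\end{theorem}

\begin{remark}
If $\Lambda_*$ has a $C^1$ density $\rho$, then $\langle b_{\Lambda_*},v\rangle=-\int X_v\rho\der\Lambda_0$. Suppose that $\|Pg\theta_*\|$ is not constant in $g$. Take $v=\theta_*$ and $\rho=c_1+c_2\|Pg\theta_*\|^2$ with $c_1,c_2>0$. Then $X_v\rho=2c_2\|(\Id-\Pi_g^\perp)Pg\theta_*\|^2$ is nonnegative and not identically zero, so $b_{\Lambda_*}\ne0$. Thus the order $\sigma^2$ is exact for every such regular signal. By the last assertion of the theorem, it is also exact for the one-sided distance in \eqref{eq:old}.
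\end{remark}

\begin{proposition}\label{prop:regular}
In the models of Theorem~\ref{thm:main}, a generic signal is regular. Its class $[\theta_*]$ is its orbit under $\OO(3)$ in cryo-EM and under $\OO(2)$ in projected MRA.
\end{proposition}

Injectivity of $M_\theta$ for cryo-EM is asserted in \cite[Corollary 3.15]{xzs} for all $L\ge1$ and equal radial bandlimits $S\ge1$. Some restriction is needed: if $L=S=1$ then $\td=3$, and $\SO(3)$ does not embed in $\R^3$. Our proof is independent of that corollary.

\subsection{Signals That Are Not Regular}

\begin{proposition}\label{prop:rough}
Let $\theta_*$ be arbitrary.
\begin{itemize}
\item[(a)] For all $\Lambda_*$ and all $\sigma\le1/2$, every MLE satisfies
\[
\int\dist(Pg\theta_*,\cM_{\hat\theta})^2\der\Lambda_*(g)\le C\sigma^2\Big(1+\min\big\{\KL(\Lambda_*\|\Lambda_0),\log(1/\sigma)\big\}\Big).
\]
\item[(b)] If (R1) holds and $\Lambda_*$ is a fixed measure with full support, then the Hausdorff distance between $\cM_{\hat\theta}$ and $\cM_*$ tends to zero as $\sigma\to0$.
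\end{itemize}
\end{proposition}

The distance in (a) is Lipschitz in $g$, and balls of small radius $r$ in $\G$ have Haar measure at least $cr^\gamma$. For densities bounded above and below, (a) therefore gives \eqref{eq:old} at the endpoint $a=2/(\gamma+2)$. Part (b) makes no assumption on the existence or genericity of a limit of $\hat\theta$. Some geometric hypothesis is necessary for the signal itself to converge, as the next example shows.

\begin{example}\label{ex:sphere}
Let $\G=\SO(5)$ act on $\R^5$, let $P$ extract the first coordinate, and let $\|\theta_*\|=1$. For $\|\theta\|=r$, the measure $\mu_\theta$ has density $\rho_r(x)=\frac3{4r}(1-x^2/r^2)_+$. Choose $\Lambda_*$, with density bounded above and below, so that $\nu\{\rho_1\le3/64\}\ge1/2$. Then $\int\log\rho_1\der\nu\le\log(3/16)$, whereas $\rho_2\ge9/32$ on $[-1,1]$.

Suppose that $\|\hat\theta\|\to1$ along a sequence $\sigma\to0$. Then $p_{\hat\theta}\to\rho_1$ uniformly, and Fatou's lemma gives $\liminf\ell(\hat\theta)\ge\log(16/3)$. By dominated convergence, however, $\lim\ell(2\theta_*)\le\log(32/9)<\log(16/3)$. This contradiction shows that $\liminf_{\sigma\to0}\delta(\hat\theta)>0$.
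\end{example}

\section{Discussion}\label{sec:discussion}

For generic signals in cryo-EM and projected MRA, the worst-case cost of a uniform prior is a product of two factors. One is linear in the distance of the orientation law from uniformity. The other is quadratic in the noise level at low noise and then saturates.

Several questions remain. Our constants depend on the signal and the bandlimits, and we have not estimated that dependence. The sharp law does not cover molecules with a point symmetry, which violate (R1). For signals that are not regular, we do not know the best exponent in \eqref{eq:old}. Finally, we verified (R2) and (R3) model by model. We do not know whether, in every model with generically embedded projected orbits, a generic projected orbit determines its Haar law $\mu_\theta$.

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{sec:proofs}

We use the following standard facts about semialgebraic sets \cite[Chapters 2 and 9]{bcr}. Such a set is a finite union of smooth semialgebraic manifolds. It has the same dimension as its Zariski closure, and $\dim(\overline A\setminus A)<\dim A$ for nonempty $A$. Semialgebraic maps do not increase dimension. The set where a polynomial map has rank less than $r$ has an image of dimension less than $r$. The compact group $\G$ is a real algebraic set, and the polynomial functions on $\G$ of degree at most $D$ form a space of dimension $O(D^\gamma)$.

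\subsection{Proof of Theorem~\ref{thm:high}}

\begin{lemma}\label{lem:exist}
An MLE exists for all $\sigma>0$ and all $\Lambda_*$. For $\sigma\ge\sigma_0$, every MLE satisfies $\|\hat\theta\|\le C\sigma$.
\end{lemma}

\begin{proof}
Let $Z=Y/\sigma$ with $Y\sim p_\nu$, and let $J(z,\vartheta)=\int e^{-\|z-Pg\vartheta\|^2/2}\der\Lambda_0(g)\le1$. Up to a constant, $\ell(\theta)$ is the continuous function $-\E\log J(Z,\theta/\sigma)$. For $\sigma\ge\sigma_0$ we have $\E\|Z\|^2\le C_0$. So the value at $\theta=0$ is at most $C_0/2$, and $\|Z\|^2\le2C_0$ with probability at least $1/2$.

It now suffices to show that $J(z,\vartheta)\to0$ as $\|\vartheta\|\to\infty$, uniformly for bounded $z$. Along any sequence we may assume that $\vartheta/\|\vartheta\|\to v$. The map $g\mapsto Pgv$ is analytic and not identically zero, so it is nonzero almost everywhere. Dominated convergence completes the proof.
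\end{proof}

Write $T_k(\mu)=\int x^{\otimes k}\der\mu(x)$. The next lemma is the main estimate for Theorem~\ref{thm:high}.

\begin{lemma}\label{lem:compare}
Let $k\ge1$ and $a>0$. Let $\mu,\mu',\nu$ be probability measures on $\{\|x\|\le R\}\subset\R^{\td}$, and let $\sigma\ge aR$. Suppose that $T_j(\mu)=T_j(\mu')$ for $j<k$ and that $\int p_\nu\log(p_\mu/p_{\mu'})\ge0$. Then
\[
\|T_k(\mu)-T_k(\mu')\|^2\le C(\td,k,a)\,R^{2k-2}\,W(\mu,\mu')\,W(\nu,\mu').
\]
\end{lemma}

\begin{proof}
By scaling, assume $R=1$. Put $s=\sigma^{-2}\le a^{-2}$ and $\psi(x)=\E\log(p_\mu/p_{\mu'})(x+\sigma\eps)$. Since $\int\psi\der\nu\ge0$,
\begin{equation}\label{eq:basic}
\KL(p_{\mu'}\|p_\mu)\le\int\psi\der(\nu-\mu')\le W(\nu,\mu')\sup_{\|x\|\le1}\|\nabla\psi(x)\|.
\end{equation}

We first bound $\nabla\psi$. Let $\mu^r=r\mu+(1-r)\mu'$. From $\log(p_\mu/p_{\mu'})=\int_0^1(p_\mu-p_{\mu'})/p_{\mu^r}\der r$ we get
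\[
\psi(x)=\int_0^1\!\!\int K_r(x,x')\der(\mu-\mu')(x')\der r,\qquad
K_r(x,x')=\int\frac{\varphi_\sigma(y-x)\varphi_\sigma(y-x')}{p_{\mu^r}(y)}\der y .
\]
Write $p_{\mu^r}(y)=\varphi_\sigma(y)Z_r(sy)$, where $Z_r(u)=\int e^{\langle u,z\rangle-s\|z\|^2/2}\der\mu^r(z)$. Completing the square gives
\[
K_r(x,x')=e^{\langle x,sx'\rangle}\,\E\Big[\frac1{Z_r(sx+sx'+\sqrt s\,\eps)}\Big].
\]
Every partial derivative of $Z_r$ is bounded in absolute value by $Z_r$. Hence the derivatives of $1/Z_r$ of order $j$ are bounded by $C_j/Z_r(u)\le C_je^{\|u\|+s/2}$. The variable $x'$ enters $K_r$ only through $sx'$, so
\[
\|\nabla_{x'}^k\nabla_xK_r(x,x')\|\le Cs^k\qquad(\|x\|,\|x'\|\le1).
\]
The Taylor polynomial of $\nabla_xK_r(x,\cdot)$ of degree $k-1$ at the origin integrates to zero against $\mu-\mu'$. The remainder is $Cs^k$-Lipschitz on the unit ball. Therefore
\begin{equation}\label{eq:gradpsi}
\sup_{\|x\|\le1}\|\nabla\psi(x)\|\le Cs^kW(\mu,\mu').
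\end{equation}

For a lower bound on the divergence, let $\mathrm{He}(y)=\E(y+\ii\sigma\eps)^{\otimes k}$. This real polynomial satisfies $\E\,\mathrm{He}(x+\sigma\eps)=x^{\otimes k}$. Its second moments under $p_\mu$ and $p_{\mu'}$ are at most $C\sigma^{2k}$. By the Cauchy--Schwarz inequality,
\[
\|T_k(\mu)-T_k(\mu')\|^2\le\int\|\mathrm{He}\|^2(\sqrt{p_\mu}+\sqrt{p_{\mu'}})^2\int(\sqrt{p_\mu}-\sqrt{p_{\mu'}})^2\le Cs^{-k}\KL(p_{\mu'}\|p_\mu).
\]
Combine this with \eqref{eq:basic} and \eqref{eq:gradpsi}.
\end{proof}

Let $T_{\le k}(\theta)=(T_1(\mu_\theta),\dots,T_k(\mu_\theta))$, a polynomial map of $\theta$. Apply the Hilbert basis theorem to the entries of all the differences $T_j(\mu_\theta)-T_j(\mu_{\theta'})$. It gives $K$ such that $T_{\le K}(\theta)=T_{\le K}(\theta')$ forces equality of all moments, and hence $\mu_\theta=\mu_{\theta'}$. Put $\beta_k(\theta)=\|T_{\le k}(\theta)-T_{\le k}(\theta_*)\|$ and $\beta_0=0$.

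\begin{lemma}\label{lem:generic}
Let $\theta_*$ be generic. For each bounded set there is $C$ such that, for $\theta$ in that set and $0\le k\le K$:
\begin{itemize}
\item[(i)] some $\theta'$ satisfies $T_{\le k}(\theta')=T_{\le k}(\theta)$ and $\|\theta'-\theta_*\|\le C\beta_k(\theta)$;
\item[(ii)] $\beta_k(\theta)\le C\delta(\theta)$ and $\delta(\theta)\le C\beta_K(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $k$, let $r$ be the maximal rank of $T_{\le k}$, and let $I$ be its image. If $r=0$, take $\theta'=\theta_*$. Otherwise there is a semialgebraic set $I'\subset I$ of dimension less than $r$ containing two kinds of points: the values of $T_{\le k}$ at points of rank less than $r$, and the points near which $I$ is not a smooth $r$-dimensional submanifold. Every nonempty open subset of $\R^d$ has an $r$-dimensional image. So the preimage of $I'$ has empty interior and lies in a proper algebraic set. Take $\theta_*$ outside these algebraic sets for all $k\le K$.

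Then $T_{\le k}$ is a submersion into the manifold part of $I$ at \emph{every} point of the fiber through $\theta_*$. A smooth local section through $\theta_*$ proves (i) when $\beta_k(\theta)$ is small. When it is not small, take $\theta'=\theta$.

For $k=K$ the fiber is $[\theta_*]$. The local form of a submersion gives $\delta\le C\beta_K$ near each point of this compact fiber. Away from the fiber, $\beta_K$ is bounded below on bounded sets. Finally, $\beta_k\le C\delta$ because polynomials are Lipschitz on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Since $\hat\theta$ is a global minimizer, the likelihood hypothesis of Lemma~\ref{lem:compare} holds for $\mu=\mu_{\hat\theta}$ and $\mu'=\mu_{\theta'}$, for any $\theta'$.

\emph{Step 1: $\hat\theta$ is bounded.} Let $r=\|\hat\theta\|$, and suppose that $r\ge\max(1,\|\theta_*\|)$. By Lemma~\ref{lem:exist}, Lemma~\ref{lem:compare} applies with $R=\|P\|r$ and a fixed $a$. Let $\bar x$ and $\Sigma$ be the mean and covariance of $\mu_{\hat\theta}$. Taking $\theta'=0$ and $k=1$ gives $\|\bar x\|^2\le Cr$. Next take $\theta'=\int g\hat\theta\der\Lambda_0$, for which $\mu_{\theta'}$ is the point mass at $\bar x$, and $k=2$. This gives
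\[
\|\Sigma\|^2\le Cr^2\cdot r\cdot(1+\|\bar x\|)\le Cr^{7/2}.
\]
Thus $cr^2\le\int\|Pg\hat\theta\|^2\der\Lambda_0=\|\bar x\|^2+\tr\Sigma\le Cr^{7/4}$, and so $r\le C$.

\emph{Step 2: induction on the moments.} Write $\delta=\delta(\hat\theta)$ and $\beta_k=\beta_k(\hat\theta)$. For $1\le k\le K$, choose $\theta'$ with $T_{\le k-1}(\theta')=T_{\le k-1}(\hat\theta)$ and $\|\theta'-\theta_*\|\le C\beta_{k-1}$. Passing through $\mu_{\theta_*}$ in the triangle inequality gives
\[
W(\mu_{\hat\theta},\mu_{\theta'})\le C(\delta+\beta_{k-1})\le C\delta,\qquad W(\nu,\mu_{\theta'})\le C(w_*+\beta_{k-1}).
\]
Also $\beta_k\le\|T_k(\mu_{\hat\theta})-T_k(\mu_{\theta'})\|+C\beta_{k-1}$. Lemma~\ref{lem:compare} and $\beta_{k-1}\le C\delta$ now yield
\[
\beta_k^2\le C\delta\,(w_*+\beta_{k-1}).
\]
If $\delta\le w_*$, we are done. Otherwise, induction from $\beta_0=0$ gives $\beta_k/\delta\le C(w_*/\delta)^{2^{-k}}$. Since $\beta_K/\delta\ge c$ by Lemma~\ref{lem:generic}, we conclude that $\delta\le Cw_*$.
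\end{proof}

\subsection{Proofs of Proposition~\ref{prop:rough} and Theorem~\ref{thm:low}}

\begin{proof}[Proof of Proposition~\ref{prop:rough}(a)]
Let $u(y)=\dist(y,\cM_{\hat\theta})^2/(4\sigma^2)$. Then $\int e^up_{\hat\theta}\le\E e^{\|\eps\|^2/4}=2^{\td/2}$. The variational inequality for relative entropy and the optimality of $\hat\theta$ give
\[
\int u\,p_\nu\le\KL(p_\nu\|p_{\hat\theta})+\tfrac{\td}2\log2\le\KL(p_\nu\|p_{\theta_*})+\tfrac{\td}2\log2 .
\]
By data processing, $\KL(p_\nu\|p_{\theta_*})\le\KL(\Lambda_*\|\Lambda_0)$. For the second bound, fix $g$ and keep only the components of $p_{\theta_*}$ with $\|h-g\|\le\sigma$. They have mass at least $c\sigma^\gamma$ and centers within $C\sigma$ of $Pg\theta_*$. By convexity,
\[
\KL\big(\mathrm N(Pg\theta_*,\sigma^2\Id)\,\big\|\,p_{\theta_*}\big)\le\gamma\log(1/\sigma)+C,
\]
and averaging over $g$ gives the same bound for $\KL(p_\nu\|p_{\theta_*})$. Finally, $\dist(x,\cM_{\hat\theta})^2\le8\sigma^2u(x+\sigma\eps)+2\sigma^2\|\eps\|^2$. Take expectations with $x\sim\nu$.
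\end{proof}

The next lemma locates the global minimizers. In particular, it rules out large signals whose projected orbits pass close to the data.

\begin{lemma}\label{lem:local}
Assume (R1). Let $\sigma_j\to0$, and let $\Lambda^{(j)}$ converge weakly to a measure with Zariski dense support $\Omega$. Let $\theta_j$ be an MLE for $(\Lambda^{(j)},\sigma_j)$. Then $(\theta_j)$ is bounded. Every limit point $\theta_\infty$ satisfies $M_{\theta_*}(\Omega)\subset\cM_{\theta_\infty}\subset\cM_*$, and $\cM_{\theta_\infty}$ has nonempty interior in $\cM_*$.
\end{lemma}

\begin{proof}
The functions $g\mapsto\dist(Pg\theta_*,\cM_{\theta_j})$ are uniformly Lipschitz. Every ball centered in $\Omega$ has $\Lambda^{(j)}$-mass bounded below for large $j$. So Proposition~\ref{prop:rough}(a) gives
\begin{equation}\label{eq:cover}
\dist(Pg\theta_*,\cM_{\theta_j})\to0\qquad(g\in\Omega).
\end{equation}
We pass to subsequences freely, and assume that either $\theta_j\to\theta_\infty$ or $\|\theta_j\|\to\infty$.

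\emph{Step 1: an algebraic set containing all limits.} By (R1), $\td\ge\gamma+1$. Choose $D$ so that $\binom{D+\gamma+1}{\gamma+1}$ exceeds the dimension of the space of polynomial functions of degree at most $D$ on $\G$. For each set $I$ of $\gamma+1$ coordinates of $\R^{\td}$, there is then a polynomial $q_{I,j}$ in those coordinates that has degree at most $D$, has unit coefficient norm, and vanishes on $\cM_{\theta_j}$.

We may assume that $q_{I,j}\to q_I\ne0$. Let $\cV$ be the common zero set of the $q_I$. A submanifold of dimension greater than $\gamma$ projects onto a set with interior in some $\R^I$, so $\dim\cV\le\gamma$. Every limit of points $y_j\in\cM_{\theta_j}$ lies in $\cV$. By \eqref{eq:cover} and Zariski density, $\cM_*\subset\cV$.

\emph{Step 2: a point where $\cV$ and $\cM_*$ agree.} The semialgebraic set $\cM_*\cap\overline{\cV\setminus\cM_*}$ has dimension less than $\gamma$, so its preimage in $\G$ is not Zariski dense. Hence there is a point $x\in M_{\theta_*}(\Omega)$ near which $\cV$ coincides with $\cM_*$. Since $\cM_*$ is a closed real-analytic submanifold, the identity theorem gives the following statement.
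\begin{itemize}
\item[$(*)$] If a real-analytic map from a connected manifold into $\cV$ takes the value $x$, then its image lies in $\cM_*$.
\end{itemize}

\emph{Step 3: the bounded case.} If $\theta_j\to\theta_\infty$, then \eqref{eq:cover} gives $M_{\theta_*}(\Omega)\subset\cM_{\theta_\infty}$. Applying $(*)$ to $M_{\theta_\infty}$ gives $\cM_{\theta_\infty}\subset\cM_*$. The set $M_{\theta_*}^{-1}(\cM_{\theta_\infty})$ is semialgebraic and Zariski dense, so it has nonempty interior.

\emph{Step 4: the unbounded case is impossible.} Suppose that $\|\theta_j\|\to\infty$. Choose $h_j\in\G$ with $Ph_j\theta_j\to x$. We may assume that $h_j\to h$ and $\theta_j/\|\theta_j\|\to v$, so that $Phv=0$. For $k\ge1$ put
\[
a_{j,k}=\sup_{\xi\in\fg,\ \|\xi\|\le1}\frac{\|Ph_j\xi^k\theta_j\|}{k!}\le\frac{\|P\|\,\|\theta_j\|}{k!}.
\]
The map $\xi\mapsto Phe^\xi v$ is not identically zero. Hence there is $k_0\ge1$ with $a_{j,k_0}\ge c\|\theta_j\|$ for large $j$. Let $r_j=\min_{1\le k\le k_0}a_{j,k}^{-1/k}$. Then $r_j\to0$, and
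\[
\max_{1\le k\le k_0}r_j^ka_{j,k}=1,\qquad r_j^ka_{j,k}\le Cr_j^{k-k_0}/k!\quad(k>k_0).
\]
A subsequence of the maps $\xi\mapsto Ph_je^{r_j\xi}\theta_j$ therefore converges locally uniformly on $\fg$ to a nonconstant polynomial map. This map has values in $\cV$ and equals $x$ at the origin. By $(*)$ it is bounded, which is a contradiction.
\end{proof}

Proposition~\ref{prop:rough}(b) is the case $\Omega=\G$ of this lemma. We turn to the local expansion. Define
\[
F_\sigma(\theta,g)=-\sigma^2\,\E\log p_\theta(Pg\theta_*+\sigma\eps)-\tfrac{\td-\gamma}2\,\sigma^2\log(2\pi\sigma^2).
\]
Then $\int F_\sigma(\theta,g)\der\Lambda_*(g)$ equals $\sigma^2\ell(\theta)$ up to a constant. Below, $\partial_v$ denotes the derivative in $\theta$ in the direction $v$.

\begin{lemma}\label{lem:laplace}
Assume (R1). There are a closed ball $U$ centered at $\theta_*$ and smooth functions $F^{(0)},F^{(1)}$ on $U\times\G$ such that, as $\sigma\to0$,
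\[
F_\sigma=F^{(0)}+\sigma^2F^{(1)}+O(\sigma^4)\quad\text{in }C^k(U\times\G)\text{ for every }k.
\]
Here $F^{(0)}(\theta,g)=\frac12\dist(Pg\theta_*,\cM_\theta)^2$, and at $\theta=\theta_*$,
\[
\partial_vF^{(0)}=0,\qquad\partial_v^2F^{(0)}=\|\Pi_g^\perp Pgv\|^2,\qquad\partial_vF^{(1)}=\dv X_v(g).
\]
\end{lemma}

\begin{proof}
By (R1), compactness and the implicit function theorem, we can choose $U$ and a tube $\mathcal T=\{y:\dist(y,\cM_*)\le r\}$ with the following property. For $(\theta,y)\in U\times\mathcal T$, the function $h\mapsto\frac12\|y-Ph\theta\|^2$ has a unique minimizer $\pi_\theta(y)$, which is nondegenerate and smooth in $(\theta,y)$. Let $D_\theta(y)$ be the minimum value.

Laplace's method gives a smooth function $a>0$ such that, for every smooth $q$ on $\G$,
\begin{equation}\label{eq:laplace}
\int q(h)\varphi_\sigma(y-Ph\theta)\der\Lambda_0(h)=\frac{e^{-D_\theta(y)/\sigma^2}}{(2\pi\sigma^2)^{(\td-\gamma)/2}}\Big(q(\pi_\theta(y))\,a(\theta,y)+O(\sigma^2)\Big),
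\end{equation}
with the error bounded in every $C^k(U\times\mathcal T)$. To see this, work locally in $(\theta,y)$ and use the Morse lemma with parameters and a smooth cutoff. The contribution to the bracket from a neighborhood of $\pi_\theta(y)$ has the form $\int_{\R^\gamma}e^{-\|z\|^2/2}\chi(\theta,y,\sigma z)\der z$, where $\chi$ is smooth and compactly supported in its last variable. Expand $\chi$ in that variable; the linear term integrates to zero. The remaining contribution is exponentially small, together with its derivatives.

For $\theta\in U$ and all $y$, each derivative of $\log p_\theta(y)$ in $(\theta,y)$ is bounded by $C\sigma^{-N}(1+\|y\|)^N$ for some $N$. So the event $\{\sigma\|\eps\|>r\}$ makes an exponentially small contribution to $F_\sigma$ in every $C^k$ norm. On the complementary event, use \eqref{eq:laplace} with $q=1$ and expand in $\sigma\eps$. Odd terms vanish by symmetry. This proves the expansion, with $F^{(0)}=D_\theta$ and $F^{(1)}=\frac12\Delta_yD_\theta-\log a$, both evaluated at $y=Pg\theta_*$.

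The residual $Pg\theta_*-M_\theta(\pi_\theta(Pg\theta_*))$ is normal to $\cM_\theta$ and vanishes at $\theta_*$. Its derivative there in the direction $v$ is therefore normal to $\cM_*$. This derivative also equals $-Pgv$ plus a tangent vector, so it is $-\Pi_g^\perp Pgv$. This gives the derivatives of $F^{(0)}$.

For the last formula, fix a smooth $q$ and let
\[
\hat q_\sigma(y)=\frac1{p_{\theta_*}(y)}\int q(h)\varphi_\sigma(y-Ph\theta_*)\der\Lambda_0(h).
\]
By \eqref{eq:laplace}, $\hat q_\sigma\to q\circ\pi_{\theta_*}$ in $C^1(\mathcal T)$. Also $\|\nabla\hat q_\sigma\|\le C\sigma^{-2}$ everywhere. At $\theta=\theta_*$ we have
\[
\sigma^{-2}\int q\,\partial_vF_\sigma\der\Lambda_0=-\int\hat q_\sigma\,\partial_vp_\theta\der y=-\int\E\big\langle\nabla\hat q_\sigma(Ph\theta_*+\sigma\eps),Phv\big\rangle\der\Lambda_0(h).
\]
The differential of $\pi_{\theta_*}$ at $Ph\theta_*$ sends $Phv$ to $X_v(h)$. Letting $\sigma\to0$ gives
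\[
\int q\,\partial_vF^{(1)}\der\Lambda_0=-\int X_vq\der\Lambda_0=\int q\dv X_v\der\Lambda_0 .
\]
Since $q$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\Lambda\in\cK$ and $v\in\cE$, and suppose that $\langle v,A_\Lambda v\rangle=0$. For a basis $\xi_1,\dots,\xi_\gamma$ of $\fg$, the polynomial map
\[
g\mapsto Pgv\wedge Pg\xi_1\theta_*\wedge\dots\wedge Pg\xi_\gamma\theta_*
\]
vanishes on the support of $\Lambda$, and hence on $\G$. By (R1) and (R2), $v=0$. By continuity and compactness, $A_\Lambda\succeq c\Id$ on $\cK_\eta$ for some $c,\eta>0$.

Put $\mathcal L(u)=\int F_\sigma(\theta_*+u,g)\der\Lambda_*(g)$ for $u\in\cE$. Lemma~\ref{lem:laplace} gives
\begin{equation}\label{eq:hess}
\nabla^2\mathcal L(u)=A_{\Lambda_*}+O(\|u\|+\sigma^2).
\end{equation}
Hence, for small $\sigma$, $\mathcal L$ is uniformly strongly convex on a ball $\{\|u\|\le r\}$ of fixed radius.

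After decreasing $\eta$ and $\sigma_0$, every MLE satisfies $\delta(\hat\theta)<r$. Otherwise there would be a sequence as in Lemma~\ref{lem:local}, with limiting measure in $\cK$ and $\delta(\theta_j)\ge r$. By (R3) its limit points lie in $\mathsf H\theta_*$, which is a contradiction.

Replace $\hat\theta$ by a point of $\mathsf H\hat\theta$ nearest to $\theta_*$, and put $u=\hat\theta-\theta_*$. Then $\|u\|=\delta(\hat\theta)$. The function $g\mapsto\|\hat\theta-g\theta_*\|$ is minimized at the identity, so $u\in\cE$. Thus $u$ is the unique critical point of $\mathcal L$ in the ball, and all MLEs lie in one $\mathsf H$-orbit.

When $\Lambda_*=\Lambda_0$ the model is correctly specified and $\theta_*$ is a minimizer. So $\int\nabla_\theta F_\sigma(\theta_*,g)\der\Lambda_0=0$. Also $b_{\Lambda_0}=0$. The error in Lemma~\ref{lem:laplace} is controlled in $C^1$ as a function of $g$, and therefore
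\[
\nabla\mathcal L(0)=\int\nabla_\theta F_\sigma(\theta_*,g)\der(\Lambda_*-\Lambda_0)=\sigma^2b_{\Lambda_*}+O(\sigma^4w_*),\qquad\|b_{\Lambda_*}\|\le Cw_*,
\]
where gradients are taken within $\cE$. Strong convexity gives $\|u\|\le C\sigma^2w_*$. Inserting this and \eqref{eq:hess} into $\nabla\mathcal L(u)=0$ gives $A_{\Lambda_*}u=-\sigma^2b_{\Lambda_*}+O(\sigma^4w_*)$.

The last assertion follows from $\int F^{(0)}(\theta_*+u,g)\der\Lambda_*=\frac12\langle u,A_{\Lambda_*}u\rangle+O(\|u\|^3)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}}

\begin{proof}[Proof for projected MRA]
Assume that $\im\big((a_l+\ii b_l)(a_1-\ii b_1)^l\big)\ne0$ for $l=2,3$, which is a generic condition. After shifting $s$, we have $a_1>0$, $b_1=0$ and $b_2b_3\ne0$. Write $M=M_{\theta_*}$, and let $x_l$ be its coordinate of frequency $l$.

\emph{(R1).} If $M(s)=M(s')$ with $s\ne s'$, then $x_1$ shows that $s'=-s$. The coordinates $x_2,x_3$ give $\sin2s=\sin3s=0$. Hence $\sin s=0$ and $s=s'$, a contradiction. Moreover, $x_1'$ vanishes only at $0$ and $\pi$, where $x_2'=2b_2\ne0$.

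\emph{(R2).} Suppose that $M_v=X(s)M'(s)$, where $X$ is smooth by (R1). In frequency one this reads $a\cos s+b\sin s=-a_1X(s)\sin s$ for some $a,b$. Setting $s=0$ gives $a=0$. So $X$ is constant and $v\in\fg\theta_*$.

\emph{(R3).} We have $M_\theta=M\circ\Phi$ for a nonconstant analytic map $\Phi$ of the circle. After shifting $\theta$, frequency one gives $\cos\Phi(s)=\lambda\cos s$ with $0<\lambda\le1$. Frequency two shows that $a_2\cos2\Phi+2b_2\sin\Phi\cos\Phi$ is a trigonometric polynomial. Thus $\sin\Phi$ is a rational function of $e^{\ii s}$. Its square is $1-\lambda^2\cos^2s$, which has simple zeros as a rational function of $e^{\ii s}$ when $\lambda<1$. Therefore $\lambda=1$. By analyticity, $\Phi(s)=s$ or $\Phi(s)=-s$, and so $\theta\in\OO(2)\theta_*$.
\end{proof}

\begin{proof}[Proof for cryo-EM]
Let $S_-=\min_lS_l$. Each of $f_1,\dots,f_{S_-}$ ranges over the space $\mathcal P_L$ of all polynomials of degree at most $L$ on $\mathbb S^2$. Our hypotheses give $S_-L\ge4$ and $S_-(2L-1)\ge6$.

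\emph{(R1).} Consider a semialgebraic family of linear maps on $\R^d$. If the rank of each map exceeds the dimension of the parameter set, then the union of the kernels has dimension less than $d$. We apply this to each way in which (R1) can fail. In each case, the rank on $\R^d$ is at least $S_-$ times the rank of the corresponding map on $\mathcal P_L$.

Let $u(t)$ and $u'(t)$ be the parametrized great circles of two distinct pairs in \eqref{eq:slice}. The kernel of $f\mapsto f\circ u-f\circ u'$ is unchanged by a common shift of $t$. There are three cases.
\begin{itemize}
\item The circles lie in different planes. Up to a common shift there are five parameters. Let $n'$ be normal to the second plane. The polynomials $\langle n',x\rangle q(x)$ with $q\in\mathcal P_{L-1}$ vanish on $u'$, and their restrictions to $u$ span a space of dimension $2L-1$. So the rank is at least $6$.
\item After a common shift, $u'(t)=u(-t)$. There are three parameters, and the rank on $\mathcal P_L$ is $L$. So the rank is at least $4$.
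\item We have $u'(t)=u(t+\alpha)$ with $e^{\ii\alpha}\ne1$. The plane and $e^{\ii\alpha}$ give three parameters. The rank on $\mathcal P_L$ is $2\,\#\{1\le m\le L:e^{\ii m\alpha}\ne1\}\ge L$. So the rank is at least $4$.
\end{itemize}

The immersion property fails only if there are unit vectors $\omega,n$ such that $\mathrm df_x(\omega\times x)=0$ for all unit $x\perp n$. There are four parameters. If $\omega$ is parallel to $n$, this linear map has rank $2L$ on $\mathcal P_L$. Otherwise it sends $\langle n,x\rangle q(x)$ to $\langle n\times\omega,x\rangle q(x)$ on the circle, so its rank on $\mathcal P_L$ is at least $2L-1$. Its rank on $\R^d$ is thus at least $6$. This proves that (R1) is generic.

\emph{A holomorphic map determined by the projections.} Write $z=a+\ii b$. This identifies $\SO(3)$ with the set $\{\|z\|^2=2\}$ in the connected complex surface
\[
\cN=\{z\in\C^3\setminus\{0\}:z^\T z=0\}.
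\]
Formula \eqref{eq:slice} becomes $M_f(z)(t)=f(\re(e^{-\ii t}z))$. In particular, multiplying $z$ by a unit complex number shifts the variable $t$.

Let $f^{(l)}$ be the degree-$l$ part of $f_1$, viewed as a homogeneous harmonic polynomial. For $l\in\{L-1,L\}$, parity shows that the coefficient of $e^{-\ii lt}$ in the first component of $M_f(z)$ is $2^{-l}f^{(l)}(z)$. So $M_f(z)$ determines, linearly, the value of the holomorphic map
\[
H_f=(f^{(L)},f^{(L-1)}):\cN\to\C^2 .
\]
For generic $f$, the differential $\mathrm dH_f$ is invertible on a dense open subset of $\cN$. It suffices to check that it is invertible at one point for one $f$. Take $f^{(l)}(x)=\re(x_1+\ii x_2)^l$. In the local coordinates $z_\pm=z_1\pm\ii z_2$, the Jacobian is a nonzero multiple of $(z_+z_-)^{L-2}(z_+-z_-)$. From now on, assume that $f$ satisfies (R1), has this property, and has $f^{(2)}\ne0$.

We need two elementary facts.
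\begin{itemize}
\item[(F1)] Let $\Phi:\cN\to\C^3$ be real-analytic, with $\Phi(\lambda z)=\lambda\Phi(z)$ for all $\lambda\in\C\setminus\{0\}$. If $\Phi$ is holomorphic on a nonempty open set, then $\Phi(z)=\Gamma z$ for a complex matrix $\Gamma$.
\item[(F2)] A complex quadratic form vanishing on $\cN$ is a multiple of $z^\T z$. A Hermitian form vanishing on $\cN$ is zero.
\end{itemize}
For (F1), the Cauchy--Riemann equations extend to all of $\cN$ by analyticity. Compose $\Phi$ with the parametrization $\zeta\mapsto(\zeta_1^2-\zeta_2^2,\ \ii(\zeta_1^2+\zeta_2^2),\ 2\zeta_1\zeta_2)$ of $\cN$. The result is holomorphic on $\C^2\setminus\{0\}$ and homogeneous of degree two. By Hartogs' theorem its components are quadratic forms in $\zeta$, and these are linear forms in $z$.

The first part of (F2) holds because $z^\T z$ is irreducible. For the second, note that $zz^*=\Id-nn^\T+\ii(ba^\T-ab^\T)$, where $n=a\times b$. These matrices span the Hermitian matrices.

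\emph{(R3).} Let $f'$ satisfy the hypothesis of (R3). Then $\Phi=M_f^{-1}\circ M_{f'}$ is real-analytic, and its image has nonempty interior. Since $M_f$ is injective, $\Phi$ commutes with multiplication by unit complex numbers. Extend $\Phi$ to $\cN$ by positive homogeneity. Then $H_{f'}=H_f\circ\Phi$. The image of $\Phi$ meets the set where $H_f$ is locally biholomorphic, so $\Phi$ is holomorphic on a nonempty open set. By (F1), $\Phi(z)=\Gamma z$.

The matrix $\Gamma$ maps $\cN$ to $\cN$ and preserves norms there. By (F2), $\Gamma^\T\Gamma$ is scalar and $\Gamma^*\Gamma=\Id$. Hence $\Gamma=e^{\ii\alpha}Q$ with $Q\in\OO(3)$. Evaluating $M_{f'}=M_f\circ\Phi$ at $t=0$ gives
\[
f'(a)=f\big(Q(a\cos\alpha-b\sin\alpha)\big)\qquad\text{for all unit }b\perp a .
\]
If $\sin\alpha\ne0$, then $f$ is constant on every circle of a fixed positive radius in $\mathbb S^2$, and so it is constant. This is false. Therefore $f'=f\circ(\pm Q)$.

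\emph{(R2).} Suppose that $M_v=\mathrm dM_f(X)$ for a vector field $X$, regarded as a map into $\C^3$. By (R1), $X$ is unique and real-analytic, and $X(e^{\ii\alpha}z)=e^{\ii\alpha}X(z)$. Extend $X$ to $\cN$ by positive homogeneity. Then $H_v=\mathrm dH_f(X)$, so $X$ is holomorphic wherever $\mathrm dH_f$ is invertible. By (F1), $X(z)=\Gamma z$.

Tangency gives $z^\T\Gamma z=0$ and $\re(z^*\Gamma z)=0$ on $\cN$. By (F2), $\Gamma=\Gamma_0+\ii\alpha\Id$, with $\Gamma_0$ real and skew-symmetric and $\alpha\in\R$. Evaluating at $t=0$ gives $v(a)=\mathrm df_a(\Gamma_0a-\alpha b)$ for all unit $b\perp a$. Since $f$ is not constant, $\alpha=0$. Thus $v$ is an infinitesimal rotation of $f$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dichotomy}}

The lower bounds rest on the averaged score
\[
\cS_\sigma(\theta,v,g)=\sigma^2\,\E\,\partial_v\log p_\theta(Pg\theta_*+\sigma\eps)=-\partial_vF_\sigma(\theta,g).
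\]
For a given $\theta$, let $m_u(y)$ be the mean of $Phu$ under the posterior law of $h$, which is proportional to $\varphi_\sigma(y-Ph\theta)\der\Lambda_0(h)$.

\begin{lemma}\label{lem:score}
Let $x=Pg\theta_*$ and $Y=x+\sigma\eps$. Then
\begin{equation}\label{eq:stein}
\cS_\sigma(\theta,v,g)=\E\big\langle x-m_\theta(Y),\,m_v(Y)\big\rangle .
\end{equation}
This extends to a smooth even function of $\tau=1/\sigma\in\R$, jointly smooth in $(\theta,g,\tau)$. Put $\tilde x=x-P\bar\theta$. At $\tau=0$ the function equals $\langle\tilde x,P\bar v\rangle$. If $\bar v=0$, then $\sigma^2\cS_\sigma$ also extends smoothly, and at $\tau=0$ it equals
\begin{equation}\label{eq:second}
\tilde x^\T C_v\tilde x-\tr(C_\theta C_v),\qquad\text{where }C_u=\Cov_{h\sim\Lambda_0}(Phu,Ph\theta).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\sigma^2\partial_v\log p_\theta(y)$ is the posterior mean of $\langle y-Ph\theta,Phv\rangle$. It equals $\langle y-m_\theta,m_v\rangle$ minus the trace of the posterior covariance of $Ph\theta$ and $Phv$. That trace is $\sigma^2\dv m_v$. Gaussian integration by parts gives $\E\langle\sigma\eps,m_v(Y)\rangle=\sigma^2\E\dv m_v(Y)$, which proves \eqref{eq:stein}.

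With $z=Ph(\theta-\bar\theta)$, the posterior density is proportional to
\[
\exp\big(\tau\langle\eps,z\rangle+\tau^2\langle\tilde x,z\rangle-\tau^2\|z\|^2/2\big).
\]
All derivatives of the posterior means are locally bounded by polynomials in $\|\eps\|$, which gives smoothness. The symmetry $\eps\mapsto-\eps$ gives evenness. At $\tau=0$ the posterior is $\Lambda_0$.

If $\bar v=0$, expanding the exponential gives $m_v=\tau C_v\eps+O(\tau^2)$ and $\E m_v=\tau^2C_v\tilde x+O(\tau^3)$. In the second formula, the terms $\frac12\langle\eps,z\rangle^2$ and $-\frac12\|z\|^2$ cancel in expectation. Similarly, $m_\theta-P\bar\theta=\tau C_\theta\eps+O(\tau^2)$. Substituting into \eqref{eq:stein} proves \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\theta_*$ be generic and let $U$ be a closed ball centered at $\theta_*$. There is $c>0$ with the following property. If $\cS_\sigma(\cdot,v,g)$ is $K_\sigma$-Lipschitz on $U$ for every $g$, then every MLE for $\Lambda_*=\Lambda_t$ satisfies
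\[
\delta(\hat\theta)\ge c\min\Big\{1,\ \frac t{K_\sigma}\Big|\int\cS_\sigma(\theta_*,v,g)\der\Lambda_1(g)\Big|\Big\}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta(\hat\theta)$ is smaller than a fixed constant. Lemma~\ref{lem:generic}, with $k=K$, then gives $\theta'\in U$ with $\mu_{\theta'}=\mu_{\hat\theta}$ and $\|\theta'-\theta_*\|\le C\delta(\hat\theta)$. This $\theta'$ is also an MLE, so $\int\cS_\sigma(\theta',v,g)\der\Lambda_t=0$. On the other hand, $\int\cS_\sigma(\theta_*,v,g)\der\Lambda_0=0$. Hence
\[
t\Big|\int\cS_\sigma(\theta_*,v,g)\der\Lambda_1\Big|=\Big|\int\big(\cS_\sigma(\theta_*,v,g)-\cS_\sigma(\theta',v,g)\big)\der\Lambda_t\Big|\le CK_\sigma\delta(\hat\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The description of $[\theta_*]$ is Proposition~\ref{prop:regular}. For (a), use that proposition and Theorem~\ref{thm:low} when $\sigma\le\sigma_0$, and Theorem~\ref{thm:high} when $\sigma\ge\sigma_0$.

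For (b), we apply Lemma~\ref{lem:lower} on the ball of Lemma~\ref{lem:laplace}. By Lemmas~\ref{lem:laplace} and~\ref{lem:score}, we may take $K_\sigma=C$ for all $\sigma>0$. If $\bar v=0$, we may take $K_\sigma=C\min(1,\sigma^{-2})$.

\emph{Cryo-EM.} Let $v$ be the signal whose first component is the constant $1$ and whose other components vanish. Then $Pgv=Pv$ for all $g$. Put $q(g)=\langle Pg\theta_*-P\bar\theta_*,Pv\rangle$, which has Haar mean zero. This is the integral of $f_1-f^{(0)}$ over the great circle with normal $n=a\times b$. By the Funk--Hecke formula,
\[
q=2\pi\sum_{l=1}^L\mathsf P_l(0)f^{(l)}(n),
\]
where $\mathsf P_l$ is the Legendre polynomial. Since $\mathsf P_2(0)=-1/2$ and $f^{(2)}\ne0$, the function $q$ is not constant. Let $\Lambda_1$ have density $1+q/(2\|q\|_\infty)$.

By \eqref{eq:stein}, $\cS_\sigma(\theta_*,v,g)=q(g)-\E\,\hat q_\sigma(Pg\theta_*+\sigma\eps)$, where $\hat q_\sigma$ is the posterior mean of $q$. Let $g\sim\Lambda_0$ and $Y=Pg\theta_*+\sigma\eps$. Then
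\[
2\|q\|_\infty\int\cS_\sigma(\theta_*,v,\cdot)\der\Lambda_1=\int q\,\cS_\sigma(\theta_*,v,\cdot)\der\Lambda_0=\E\Var\big(q(g)\mid Y\big).
\]
The right side is continuous in $\sigma$. It is positive, because the posterior has full support. As $\sigma\to\infty$, it tends to $\int q^2\der\Lambda_0>0$ by Lemma~\ref{lem:score}. As $\sigma\to0$, Lemma~\ref{lem:laplace} shows that its ratio to $\sigma^2$ tends to
\[
\int X_vq\der\Lambda_0=\int\|(\Id-\Pi_g^\perp)Pv\|^2\der\Lambda_0 .
\]
This limit is positive because $q$ is not constant. The right side is therefore at least $c\min(\sigma^2,1)$ for all $\sigma>0$. Lemma~\ref{lem:lower} gives $\delta(\hat\theta)\ge ct\min(\sigma^2,1)$.

\emph{Projected MRA.} Normalize as in the proof of Proposition~\ref{prop:regular}, so that $x_1(s)=a_1\cos s$. Let $v$ be the frequency-one part of $\theta_*$, for which $\bar v=0$. By Lemmas~\ref{lem:laplace} and~\ref{lem:score}, the function
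\[
\Xi(\sigma,s)=\frac{\cS_\sigma(\theta_*,v,s)}{\min(\sigma^2,\sigma^{-2})}
\]
extends continuously to $[0,\infty]\times\G$. We claim that it is negative at $s_0=\pi/2$, where $x_1=0$.
\begin{itemize}
\item For $0<\sigma<\infty$, let $m_1$ be the posterior mean of $x_1$. Formula \eqref{eq:stein} gives $\cS_\sigma(\theta_*,v,s_0)=-\E\,m_1(Y)^2$. This is negative, since $\partial m_1/\partial y_1=\sigma^{-2}\Var(x_1\mid y)>0$.
\item We have $X_v=(x_1x_1'/\|M'\|^2)\,\partial_s$. So $\Xi(0,s_0)=-\dv X_v(s_0)=-a_1^2/\|M'(s_0)\|^2$.
\item The only nonzero entry of $C_v$ is the diagonal entry $a_1^2/2$ in frequency one. So \eqref{eq:second} gives $\Xi(\infty,s_0)=-a_1^4/4$.
\end{itemize}
By compactness, $\Xi\le-c$ on $[0,\infty]\times I$ for an open arc $I$ containing $s_0$. Let $\Lambda_1$ be the average of $\Lambda_0$ and a smooth probability measure supported in $I$. Lemma~\ref{lem:lower} gives
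\[
\delta(\hat\theta)\ge ct\,\frac{\min(\sigma^2,\sigma^{-2})}{\min(1,\sigma^{-2})}=ct\min(\sigma^2,1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $B=P^\T P$.

(a) The kernel of $B$ is invariant, so it is zero by our standing assumption. Write $P=JB^{1/2}$, where $J$ is an isometry. Then $Pg\theta=Jg(B^{1/2}\theta)$. Up to a constant, $\ell$ is therefore the objective of the unprojected model in the parameter $B^{1/2}\theta$. By \cite[Theorem 3.1]{xzs}, that objective does not depend on $\Lambda_*$. For $\Lambda_*=\Lambda_0$, its minimizers are exactly the points of the true orbit.

(b) Let $V_0$ be the subspace of vectors fixed by $\G$, and let $V_1=V_0^\perp$. Consider the leading coefficients of Lemma~\ref{lem:score} at $\theta=\theta_*$. These are $\langle\tilde x,Pv\rangle$ for $v\in V_0$, and \eqref{eq:second} for $v\in V_1$. For fixed $(v,g)$, each is a polynomial in $\theta_*$.

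Suppose that one of these polynomials is nonzero, say for $(v,g_0)$, and let $\theta_*$ be generic. Let $\Lambda_1$ be the average of $\Lambda_0$ and a smooth probability measure concentrated near $g_0$. For large $\sigma$, the integral in Lemma~\ref{lem:lower} and the constant $K_\sigma$ are then both of order $1$ if $v\in V_0$, and both of order $\sigma^{-2}$ if $v\in V_1$. That lemma gives (b).

It remains to show that $B$ commutes with $\G$ if all these polynomials vanish. The first family gives $PV_0\perp PV_1$. For $\theta\in V_1$, let $R_\theta=\int h\theta\theta^\T h^\T\der\Lambda_0(h)$. This positive semidefinite matrix commutes with $\G$, and its range is $E_\theta=\operatorname{span}(\G\theta)\subset V_1$. Let $\Pi_\theta$ be the orthogonal projection onto $E_\theta$. Take $\theta_*=\theta$ and $v=R_\theta^+\theta$, where $R_\theta^+$ is the pseudoinverse. Then
\[
C_v=PR_\theta^+R_\theta P^\T=P\Pi_\theta P^\T .
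\]
So the vanishing of \eqref{eq:second} shows that $\|\Pi_\theta Bg\theta\|^2$ does not depend on $g$.

Fix $\theta_0\in V_1$ and write $\Pi=\Pi_{\theta_0}$. Every $\theta\in E_{\theta_0}$ near $\theta_0$ has $E_\theta=E_{\theta_0}$, by lower semicontinuity of the rank of $R_\theta$. The quadratic form of $(\Pi B\Pi)^2$ therefore agrees with each of its $\G$-translates on an open subset of $E_{\theta_0}$, and hence everywhere. Thus $(\Pi B\Pi)^2$ commutes with $\G$, and so does its positive semidefinite square root $\Pi B\Pi$. It follows that $\|Pg\theta_0\|=\|P\theta_0\|$ for all $g$.

Since $\theta_0\in V_1$ was arbitrary and $PV_0\perp PV_1$, we have $\|Pg\theta\|=\|P\theta\|$ for all $g$ and all $\theta\in\R^d$. This says that $B$ commutes with $\G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M.~Arellano and S.~Bonhomme. Robust priors in nonlinear panel data models. \emph{Econometrica}, 77(2):489--536, 2009.

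\bibitem{provable} A.~Balanov, T.~Bendory, D.~Edidin, J.~Katz, S.~Kreymer, and N.~Sharon. Provable method of moments for cryo-EM. arXiv:2610.17892, 2026.

\bibitem{pmra} A.~Balanov, J.~Katz, T.~Bendory, and D.~Edidin. Projected multi-reference alignment. arXiv:2605.25533, 2026.

\bibitem{bbk} A.~S. Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry, and A.~S. Wein. Estimation under group actions: recovering orbits from invariants. \emph{Applied and Computational Harmonic Analysis}, 66:236--319, 2023.

\bibitem{bnr} A.~S. Bandeira, J.~Niles-Weed, and P.~Rigollet. Optimal rates of estimation for multi-reference alignment. \emph{Mathematical Statistics and Learning}, 2(1):25--75, 2020.

\bibitem{bcr} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{dwivedi} R.~Dwivedi, N.~Ho, K.~Khamaru, M.~J. Wainwright, and M.~I. Jordan. Theoretical guarantees for the EM algorithm when applied to mis-specified Gaussian mixture models. In \emph{Advances in Neural Information Processing Systems}, 2018.

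\bibitem{fan24} Z.~Fan, R.~R. Lederman, Y.~Sun, T.~Wang, and S.~Xu. Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM. \emph{The Annals of Statistics}, 52(1):52--77, 2024.

\bibitem{fan23} Z.~Fan, Y.~Sun, T.~Wang, and Y.~Wu. Likelihood landscape and maximum likelihood estimation for the discrete orbit recovery model. \emph{Communications on Pure and Applied Mathematics}, 76(6):1208--1302, 2023.

\bibitem{jelonek} Z.~Jelonek. Geometry of real polynomial mappings. \emph{Mathematische Zeitschrift}, 239:321--333, 2002.

\bibitem{kb} A.~Katsevich and A.~S. Bandeira. Likelihood maximization and moment matching in low SNR Gaussian mixture models. \emph{Communications on Pure and Applied Mathematics}, 76(4):788--842, 2023.

\bibitem{panaretos} V.~M. Panaretos. On random tomography with unobservable projection angles. \emph{The Annals of Statistics}, 37(6A):3272--3306, 2009.

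\bibitem{scheres} S.~H.~W. Scheres. RELION: implementation of a Bayesian approach to cryo-EM structure determination. \emph{Journal of Structural Biology}, 180(3):519--530, 2012.

\bibitem{serov} V.~Serov, A.~Balanov, and T.~Bendory. The interplay of signal-to-noise ratio and variance misspecification in Gaussian mixtures. arXiv:2605.02448, 2026.

\bibitem{sigworth} F.~J. Sigworth. A maximum-likelihood approach to single-particle image refinement. \emph{Journal of Structural Biology}, 122(3):328--339, 1998.

\bibitem{tan} Y.~Z. Tan, P.~R. Baldwin, J.~H. Davis, J.~R. Williamson, C.~S. Potter, B.~Carragher, and D.~Lyumkis. Addressing preferred specimen orientation in single-particle cryo-EM through tilting. \emph{Nature Methods}, 14(8):793--796, 2017.

\bibitem{ww} T.~Weicht and A.~S. Wein. Beyond frequency marching: orbit recovery in dihedral and projected multireference alignment. arXiv:2606.11701, 2026.

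\bibitem{white} H.~White. Maximum likelihood estimation of misspecified models. \emph{Econometrica}, 50(1):1--25, 1982.

\bibitem{xzs} S.~Xu, A.~Y. Zhang, and A.~Singer. Misspecified maximum likelihood estimation for non-uniform group orbit recovery. arXiv:2509.22945, 2025.

\bibitem{zalcman} L.~Zalcman. A heuristic principle in complex function theory. \emph{The American Mathematical Monthly}, 82(8):813--817, 1975.

\end{thebibliography}

\end{document}
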